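# Maximal regularity and sharp fractional differentiability for nonlinear Stokes systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For shear-thickening Stokes systems we prove that a force in $L^q$ produces a stress and a pressure in $W^{1,q}$. For the $p$-Stokes system this holds for every $p>2$ and every dimension, in an explicit range of $q$ that contains $p'$ and equals $(1,2]$ in the plane. For general Orlicz growth and rough coefficients we improve the theorem of Cianchi, Giannetti, Passarelli di Napoli and Scheven by weakening its hypothesis on the force and raising its exponents. The exponent obtained for the symmetric gradient is optimal for every power growth.

## 1. Setting and results

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $\mathcal Eu$ denote the symmetric gradient. We study

$$-\operatorname{div}a(x,\mathcal Eu)+\nabla\pi=f,\qquad \operatorname{div}u=0. \tag{1}$$

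The structural hypotheses are those of [CGPS]. The Young function $\phi\in C^2(0,\infty)$, with conjugate $\phi^*$, has *indices*

$$1<i:=1+\inf_{t>0}\frac{t\phi''(t)}{\phi'(t)}\le s:=1+\sup_{t>0}\frac{t\phi''(t)}{\phi'(t)}<\infty .$$

For a.e. $x,y$ and all symmetric matrices $P,Q$, the symmetric-valued Carathéodory map $a$ satisfies

$$\begin{aligned}
(a(x,P)-a(x,Q)):(P-Q)&\ge\nu\,\phi''(|P|+|Q|)|P-Q|^2,\\
|a(x,P)-a(x,Q)|&\le L\,\phi''(|P|+|Q|)|P-Q|,\qquad |a(x,P)|\le L\phi'(|P|),\\
|a(x,P)-a(y,P)|&\le (k(x)+k(y))|x-y|^\alpha\phi'(|P|).
\end{aligned}\tag{A}$$

Here $0<\alpha\le1$ and $k\in L^m_{\rm loc}$ with $m>n/\alpha$. We may take $m<\infty$.

A solution is a pair $(u,\pi)\in W^{1,\phi}_{\rm loc}\times L^{\phi^*}_{\rm loc}$ satisfying (1) in distributions. Put

$$E=\mathcal Eu,\quad S=a(x,E),\quad U=(S,\pi),\quad V(P)=\sqrt{\phi'(|P|)/|P|}\,P,\quad V_u=V(\mathcal Eu).$$

Let $\tau_hg=g(\cdot+h)-g$. We write $g\in B^{\sigma,\Psi,\infty}_{\rm loc}$ if $\|\tau_hg\|_{L^\Psi(B)}=O(|h|^\sigma)$ for all balls $B\Subset\Omega$. Primes on exponents denote Hölder conjugates.

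### Previous results

Let $\phi_n$ be the Sobolev conjugate of $\phi$. The main theorem of [CGPS] assumes $f\in L^\psi_{\rm loc}$, where the Young function $\psi$ satisfies

$$\phi^{-1}(t)^\theta\phi_n^{-1}(t)^{1-\theta}\psi^{-1}(t)\le ct\qquad(t\ge1)\tag{H$_0$}$$

for some $\theta\in(0,1]$. It gives $V_u\in B^{\sigma_0,2,\infty}_{\rm loc}$ and $\pi\in B^{\varrho_0,\phi^*,\infty}_{\rm loc}$, with

$$\sigma_0=\min\{\alpha,\theta,\theta s'/2\},\qquad \varrho_0=2\sigma_0/\max\{2,i'\}.$$

For the $p$-Stokes system with $p>2$ and $f\in L^{p'}$, this gives the pressure $p'/2<1$ derivatives.

For $p<2$ and $a=a(P)$, Cavagnoli [Ca], following [CGP], obtains $V_u\in W^{1,2}_{\rm loc}$ from $f\in L^{np/(n(p-1)+2-p)}_{\rm loc}$; the argument needs $n\ge3$. Other $W^{1,2}$ results, valid for general growth, assume that $f$ vanishes or is differentiable [DK, BD, GP].

More is known for the full gradient. Fractional differentiability of the flux is proved in [AKM, BDW], and $W^{1,2}$ regularity for the $p$-Laplace system in [CM]. For *scalar* equations, De Filippis, Kuusi and Mingione [DKM] recently proved that $L^q$ data give a flux in $W^{1,q}$ for $1<q<2+\varepsilon$. Their proof starts from the case $q=2$.

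For symmetric gradients, that case is listed as open in [BD], even without pressure. We also recall a preprint of Behn, Cianchi, Diening and Peng on $q=2$, without pressure and for a restricted range of $p$, whose statement we could not check.

### New results

We replace (H$_0$) by

$$\psi^{-1}(t)\le c\,t^{(1-\theta)/n}(\phi^*)^{-1}(t)\qquad(t\ge1).\tag{H}$$

Condition (H$_0$) implies (H). Indeed $\phi^{-1}(t)(\phi^*)^{-1}(t)\ge t$, and since $\tau/\phi(\tau)$ decreases,

$$\phi_n^{-1}(t)=\Big(\int_0^{\phi^{-1}(t)}(\tau/\phi(\tau))^{\frac1{n-1}}d\tau\Big)^{\frac{n-1}n}\ge t^{-1/n}\phi^{-1}(t).$$

For $\phi=t^p$ with $p\ge n$ and $\theta<1$, (H) is strictly weaker.

Two of our statements use a shear-thickening condition.

**(T)** There are $\mu\ge0$ and a Young function $\Phi\in C^2(0,\infty)$ with indices $2<p_1\le p_2<\infty$ such that $\phi'(t)=\frac{t}{\mu+t}\Phi'(\mu+t)$. Moreover, $a(x,\cdot)$ is differentiable at each $Q\neq0$, and for $|P-Q|\le\frac12(\mu+|Q|)$,

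$$|a(x,P)-a(x,Q)-D_Pa(x,Q)(P-Q)|\le L\,\Phi'(\mu+|Q|)\frac{|P-Q|^2}{(\mu+|Q|)^2}.$$

The laws $(\mu+|P|)^{p-2}P$ and $(\mu^2+|P|^2)^{(p-2)/2}P$, with $p>2$ and $\mu\ge0$, satisfy (T) with $p_1=p_2=p$.

**Theorem 1.** *Assume (A), and let $f\in L^\psi_{\rm loc}$ with (H) for some $\theta\in(0,1]$. Set*

$$\sigma=\min\{\alpha,\theta s'/2\}.$$

*In the single case $n=2$, $\alpha=1$, $\theta s'=2<s'$, let $\sigma$ instead be any number in $(0,1)$. Every solution satisfies:*

1. $V_u\in B^{\sigma,2,\infty}_{\rm loc}$.
2. $S,\pi\in B^{\varrho,\phi^*,\infty}_{\rm loc}$ *for $\varrho=2\sigma/\max\{2,i'\}$.*
3. *Under (T), $S,\pi\in B^{\varrho,\phi^*,\infty}_{\rm loc}$ for every $\varrho\in(0,1)$ with $\varrho\le\min\{\alpha,2\sigma/p_1'\}$.*

**Theorem 2.** *Let $a=a(P)$ satisfy (A) and (T), and let*

$$\max\Big\{1,\frac{np_1'}{n+p_1'}\Big\}<q\le\frac{np_2'}{n-2+p_2'}.\tag{2}$$

*If $f\in L^q_{\rm loc}$, then $S,\pi\in W^{1,q}_{\rm loc}$. For $B_{2r}\Subset\Omega$ and every constant $U_0$,*

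$$\|\nabla U\|_{L^q(B_r)}\le C\|f\|_{L^q(B_{2r})}+Cr^{-1-n/q'}\|U-U_0\|_{L^1(B_{2r})},\tag{3}$$

*where $C=C(n,q,p_1,p_2,\nu,L)$.*

This conclusion is maximal, since $f=\nabla\pi-\operatorname{div}S$. The range (2) is $1<q\le2$ when $n=2$, and it always contains $[6/5,3/2]$ when $n=3$. If $p_1=p_2=p$, it contains $p'$ and every Lebesgue exponent arising from (H$_0$) with $q\le p'$.

**Corollary 3.** *If $p_1=p_2$, the conclusion $S,\pi\in W^{1,q}_{\rm loc}$ persists for $\eta(x)a(P)$, where $\eta$ is positive, continuous and in $W^{1,m}_{\rm loc}$ for some $m>n$.*

All results also hold for $-\operatorname{div}a(x,\mathcal Eu)=f$. In the proofs one deletes the pressure, the divergence constraint and the Bogovskiĭ corrections.

For comparison, take $a=|P|^{p-2}P$ and $f\in L^q_{\rm loc}$, with $\theta=1-n(1/q-1/p')\in(0,1]$. Outside the exceptional planar case the exponents are as follows.

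| Range | [CGPS] | This paper |
|---|---|---|
| $p<2$ | $\sigma_0=\theta$, $\varrho_0=2\theta/p'$ | $\sigma=\min\{1,\theta p'/2\}$, $\varrho=\min\{2/p',\theta\}$ |
| $2<p<n$ | $\sigma_0=\varrho_0=\theta p'/2$ | $\sigma=\theta p'/2$, $\varrho=\theta$, and $S,\pi\in W^{1,q}$ |
| $p>n$, $q>1$ | $\sigma_0=\varrho_0=pp'/(2q')$ | $\sigma=\theta p'/2$, $\varrho=\theta$, and $S,\pi\in W^{1,q}$ |

Section 6 proves optimality. We make no claim of $W^{1,q}$ regularity for $p<2$, or for $q=2$ when $n\ge3$.

**Method.** To prove Theorem 2 we linearize the system on every ball, degenerate or not. The error is controlled by the oscillation of $V_u$. Lemma 11 sums these errors over all scales in terms of $\nabla S$, and comparison with unforced solutions makes the sum small. Dorronsoro's theorem then recovers $\nabla U$. No $C^{1,\alpha}$ theory is needed.

Two-scale comparison is in the spirit of [AKM, BDW]. Dorronsoro's theorem was used in regularity theory in [KM]. Lemma 11 is inspired by Mironescu's theorem on powers of Sobolev functions [Mi] and by Maz'ya's truncation method.

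## 2. Preliminaries

We write $\langle g\rangle_B$ for the mean, $\|g\|_{t,B}=\langle|g|^t\rangle_B^{1/t}$, and $M$ for the maximal operator. Set

$$D_u(B)=\langle|V_u-\langle V_u\rangle_B|^2\rangle_B=\inf_{Q\ne0}\langle|V_u-V(Q)|^2\rangle_B .$$

The rescaling $u\mapsto u(x_0+r\,\cdot)/r$ preserves the hypotheses and replaces $f$ by $rf(x_0+r\,\cdot)$.

Say that $\Psi$ has *type* $[e_1,e_2]$ if $e_1\le t\Psi'/\Psi\le e_2$. Then $\Psi(\lambda t)\le\max\{\lambda^{e_1},\lambda^{e_2}\}\Psi(t)$. The function $\phi^*$ has type $[s',i']$.

For $c\ge0$ define $\phi_c$ by $\phi_c'(t)=t\,\phi'(\max\{c,t\})/\max\{c,t\}$, and let $\phi_c^*$ be its conjugate. Put

$$b=\min\{2,s'\},\qquad \bar b=\max\{2,i'\}.$$

Then $\phi_c^*$ has type $[b,\bar b]$ and $\phi_c$ has type $[\bar b',b']$. We use the following standard facts [DE, DFTW]:

$$\begin{aligned}(a(x,P)-a(x,Q)):(P-Q)&\simeq|V(P)-V(Q)|^2\simeq\phi''(|P|+|Q|)|P-Q|^2\\&\simeq\phi_{|Q|}(|P-Q|)\simeq\phi^*_{|Q|}(|a(x,P)-a(x,Q)|),\end{aligned}\tag{4}$$

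$$\phi_{|P|}(t)\le C_\delta\phi_{|Q|}(t)+\delta|V(P)-V(Q)|^2,\quad\text{and likewise for the conjugates.}\tag{5}$$

Also $|V(P)|^2\simeq\phi(|P|)$, and $\phi_c^*(\lambda\phi'(c))\lesssim\lambda^2\phi(c)$ for $0\le\lambda\le2L$.

Let $\Psi$ be a Young function of type $[e_1,e_2]\subset(1,\infty)$. On balls, Korn's inequalities and the gradient bound for the Bogovskiĭ operator hold for $\int\Psi(|\cdot|)$, with constants depending only on $n,e_1,e_2$ [DRS]. By duality,

$$\nabla g=\operatorname{div}G\ \text{ in }B\quad\Longrightarrow\quad\int_B\Psi(|g-\langle g\rangle_B|)\lesssim\int_B\Psi(|G|).\tag{6}$$

We also use Gehring's lemma and the standard iteration lemma [Gi, Chapter 6].

**The potential of the force.** Given a ball $B_0\Subset\Omega$, let $w$ be the Newtonian potential with $-\Delta w=f1_{B_0}$. Set $F=\nabla w+\nabla w^T-(\operatorname{div}w)I$. Then $F$ is symmetric and $F=K*(f1_{B_0})$, where $K$ is smooth off the origin and homogeneous of degree $1-n$. Moreover,

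$$\operatorname{div}(S-F-\pi I)=0\quad\text{in }B_0.\tag{7}$$

In both theorems $F\in L^{\phi^*}(B_0)$, by Lemma 5 or by Sobolev embedding. Hence (7) may be tested with $W_0^{1,\phi}(B_0)$.

**Comparison.** By (A) and Campanato's theorem, we may assume that locally $|a(x,P)-a(y,P)|\le C|x-y|^{\alpha-n/m}\phi'(|P|)$.

For $B=B_r(x_0)\subset B_0$, the *comparison solution* is the divergence-free $v\in u+W_0^{1,\phi}(B)$ that solves (1) with the field $a(x_0,\cdot)$ and zero force. It exists by monotonicity, and has a pressure by de Rham's theorem.

**Lemma 4.** *For constant symmetric matrices $Q,F_0$,*

$$\int_B|V_v-V(Q)|^2\lesssim\int_B|V_u-V(Q)|^2,\qquad \int_B|V_u-V_v|^2\lesssim\int_B\phi^*_{|E|}(|F-F_0|)+\omega_r^2\int_B\phi(|E|).$$

*Here $\omega_r=\min\{2L,Cr^{\alpha-n/m}\}$, and $\omega_r=0$ if $a=a(P)$.*

*Proof.* Write $a_0=a(x_0,\cdot)$. Testing with $u-v$ gives

$$\int_B(a_0(\mathcal Ev)-a_0(Q)):(\mathcal Ev-Q)=\int_B(a_0(\mathcal Ev)-a_0(Q)):(E-Q),$$

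$$\int_B(a_0(E)-a_0(\mathcal Ev)):(E-\mathcal Ev)=\int_B(a_0(E)-S+F-F_0):(E-\mathcal Ev).$$

Apply (4) and Young's inequality, with shift $|Q|$ in the first identity and $|E|$ in the second. ∎

## 3. Proof of Theorem 1, parts 1 and 2

By scaling, take $B_0=B_4\Subset\Omega$, and set $f=0$ outside $B_4$. Let $\Lambda=(\phi^*)^{-1}$ and $0<|h|\le1/8$.

**Lemma 5.** *Assume (H).*

(a) *$\phi^*(|F|)\in L^t(B_5)$ whenever $1\le t<\infty$ and $n/t'<\theta s'$.*

(b) *$\int_{B_4}\phi^*(|h|^{-\theta}|\tau_hF|)\le C$.*

(c) *If $s'>2$ and $2\sigma<n$, there is $g\in L^1(B_5)$, $g\ge1$, such that a.e. in $B_4$, with $G=\max\{g,g(\cdot+h)\}$,*

$$|F|\lesssim\Lambda(g^{1-2\sigma/n}),\qquad|\tau_hF|\lesssim\min\{1,|h|G^{1/n}\}\,\Lambda(G^{1-2\sigma/n}).$$

*Proof.* By linearity assume $\int\psi(|f|)\le1$. For dyadic $\rho\le16$ put $f_\rho(x)=\langle|f|\rangle_{B_\rho(x)}$ and $g_\rho(x)=1+\langle\psi(|f|)\rangle_{B_\rho(x)}$. Then $\|g_\rho\|_{L^1(B_5)}\lesssim1$ and $g_\rho\lesssim\rho^{-n}$. Jensen's inequality and (H) give

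$$f_\rho\le\psi^{-1}(g_\rho)\lesssim\rho^{\theta-1}\Lambda(g_\rho).\tag{8}$$

The bounds on $K$ and $\nabla K$ give

$$|F|\lesssim\sum_\rho\rho f_\rho,\qquad|\tau_hF|\lesssim\sum_\rho\min\{\rho,|h|\}\big(f_\rho+f_\rho(\cdot+h)\big).\tag{9}$$

(a) Convexity with weights proportional to $\rho^\varepsilon$ yields $\phi^*(|F|)\lesssim\sum_\rho\rho^{(\theta-\varepsilon)s'}g_\rho$. Since $\|g_\rho\|_{L^t(B_5)}\lesssim\rho^{-n/t'}$, the series converges in $L^t$ for small $\varepsilon$.

(b) By (8), $\|f_\rho\|_{L^{\phi^*}(B_5)}\lesssim\rho^{\theta-1}$. If $\theta<1$, sum in (9). If $\theta=1$, then $f\in L^{\phi^*}$, so $\nabla F\in L^{\phi^*}$ by the Calderón–Zygmund theorem.

(c) The function $\Lambda_0(t)=t^{(1-\theta)/n}\Lambda(t)$ has type $[1/i',1/s'+1/n]\subset(0,1)$. So its inverse $\psi_0$ has type compactly contained in $(1,\infty)$, and (H) gives $\psi_0(|f|)\in L^1$.

Put $H=Mf+M\nabla F$. By Marcinkiewicz interpolation, $g=1+\psi_0(H)\in L^1(B_5)$. Since $2\sigma\le\theta s'$, we have $t^{-\theta/n}\Lambda(t)\le\Lambda(t^{1-2\sigma/n})$ for $t\ge1$. Thus

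$$H\le g^{1/n}\Lambda(g^{1-2\sigma/n}).$$

Following Hedberg, split the first sum in (9) at $\rho=g^{-1/n}$. On $B_5$ this gives

$$|F|\lesssim g^{-1/n}H+\sum_{\rho>g^{-1/n}}\Lambda(\rho^{2\sigma-n})\lesssim\Lambda(g^{1-2\sigma/n}).$$

Combine this with the standard inequality $|\tau_hF|\lesssim|h|(H+H(\cdot+h))$. ∎

Put $\omega(x,y)=\min\{2L,(k(x)+k(y))|x-y|^\alpha\}$. For $0<\gamma\le\alpha$,

$$\omega(x,y)\lesssim|x-y|^\gamma(k(x)+k(y))^{\gamma/\alpha}.\tag{10}$$

**Lemma 6.** *Let $J=\int_{B_2}[\phi(|E|)+\phi^*(|F|)]$. Then*

$$\int_{B_1}|\tau_hV_u|^2\lesssim|h|^bJ+X_h,\qquad X_h:=\int_{B_{3/2}}\Big[\phi^*_{|E|}(|\tau_hF|)+\omega(x,x+h)^2\phi(|E|)\Big]dx.$$

*Proof.* Let $T=S-F-\pi I$. Subtract a rigid motion from $u$ and a constant from $\pi$. By Korn's inequality and (6), we may then assume $\int_{B_2}[\phi(|\nabla u|)+\phi^*(|T|)]\lesssim J$.

Choose $\zeta\in C_c^\infty(B_{3/2};[0,1])$ with $\zeta=1$ on $B_1$. Set $I_h=\int\zeta^2|\tau_hV_u|^2$ and $Z=2\zeta\,\tau_hu\otimes\nabla\zeta$. Testing $\operatorname{div}\tau_hT=0$ with $\zeta^2\tau_hu$ gives

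$$\int\zeta^2\tau_h(S-F):\tau_hE=-\int T:\tau_{-h}Z.$$

We have

$$\big|\tau_hS(x)-[a(x+h,E(x+h))-a(x+h,E(x))]\big|\le\omega(x,x+h)\phi'(|E(x)|).\tag{11}$$

By (4) and Young's inequality with shift $|E|$, the left side of the identity is at least $cI_h-CX_h$. By Young's and Jensen's inequalities, the right side is at most

$$|h|^b\Big(C_\delta J+\delta\int\phi(|h|^{1-b}|\nabla Z|)\Big).$$

Korn's inequality for $\zeta\tau_hu$, together with $b\le2$, gives

$$\int\phi(|h|^{1-b}|\nabla Z|)\lesssim J+\int\phi(\zeta|h|^{1-b}|\tau_hE|).$$

Since $b'\ge2$ and $(1-b)b'=-b$, (4) and (5) give

$$\phi(\zeta|h|^{1-b}|\tau_hE|)\lesssim(1+\zeta^2|h|^{-b})|\tau_hV_u|^2+\phi(|E|).$$

So the right side is at most $C\delta I_h+C_\delta|h|^bJ$. Take $\delta$ small. ∎

The next lemma adapts the estimate of [DK] to our setting.

**Lemma 7.** *Let $1<t<\infty$, with $n/t'<b$ or $n/t'=b=2$. If $\phi^*(|F|)\in L^t(B_4)$, then $\phi(|E|)\in L^t_{\rm loc}(B_4)$.*

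*Proof.* We use Shen's form of the Caffarelli–Peral lemma [Sh, Theorem 4.2.3]. Given $2<t_1<t_2$ and $C_0$, there is $\varepsilon_0>0$ with the following property. Let $W\in L^2_{\rm loc}$ and $G\in L^{t_1}_{\rm loc}$. Suppose that for all small balls $B$ we have $|W|\le W_1+W_2$ on $2B$, with

$$\|W_1\|_{2,2B}\le\varepsilon_0\|W\|_{2,4B}+\|G\|_{2,4B},\qquad\|W_2\|_{t_2,2B}\le C_0\|W\|_{2,4B}.$$

Then $W\in L^{t_1}_{\rm loc}$.

Let $v$ be the comparison solution on $4B$. Apply the rescaled Lemma 6 to $v$, with $F=0$ and $k=0$. The Nikol'skiĭ embedding gives $\|V_v\|_{t_2,2B}\lesssim\|V_v\|_{2,4B}$ for all finite $t_2<2n/(n-b)$. If $b=2<n$, Sobolev's inequality gives $t_2=2n/(n-2)$ on all sub-balls, and Gehring's lemma gives a larger exponent. So we may take $t_2>2t$ in all cases.

Take $W=|V_u|$, $W_1=|V_u-V_v|$, $W_2=|V_v|$ and $G=C\phi^*(|F|)^{1/2}$. The hypotheses follow from Lemma 4 with $Q=F_0=0$, because $\omega_r\to0$ and $\phi^*_{|E|}(|F|)\le C_\delta\phi^*(|F|)+\delta|V_u|^2$. ∎

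**Part 1.** Since $2\sigma\le\min\{b,\theta s'\}$, by Lemma 6 it suffices to prove

$$X_h\lesssim|h|^{2\sigma}.\tag{12}$$

Lemmas 5(a) and 7 give $\phi(|E|)\in L^t_{\rm loc}$ for all finite $t$ with $n/t'<2\sigma$. Hölder's inequality with $t'=m\alpha/(2\sigma)$ therefore gives

$$\sup_{|h|\le1/8}\int_{B_2}(1+k(x)+k(x+h))^{2\sigma/\alpha}(1+\phi(|E(x)|))\,dx<\infty.\tag{13}$$

By (10), this bounds the second term of $X_h$. For the first term there are three cases.

*Case $s'\le2$.* Here $b=s'$. By (5),

$$\phi^*_{|E|}(|\tau_hF|)\lesssim|h|^{\theta s'}\big(\phi^*(|h|^{-\theta}|\tau_hF|)+\phi(|E|)\big),$$

and Lemma 5(b) applies.

*Case $s'>2$ and $2\sigma<n$.* Here $b=2$. Lemmas 5(c) and 7 give $\phi(|E|)\in L^{n/(n-2\sigma)}_{\rm loc}$. By Lemma 5(c) and (5),

$$\phi^*_{|E|}(|\tau_hF|)\lesssim\min\{1,|h|G^{1/n}\}^2\big(G^{1-2\sigma/n}+\phi(|E|)\big)\le|h|^{2\sigma}\big(G+G^{2\sigma/n}\phi(|E|)\big).$$

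The last bracket is bounded in $L^1(B_2)$ by Hölder's inequality.

*Case $s'>2$ and $2\sigma=n=2$.* The definition of $\sigma$ forces $\theta s'>2$. By (H), $\psi^{-1}(t)\lesssim t^{(1-\theta)/2+1/s'}$ for $t\ge1$, and this exponent is below $1/2$. Hence $f,\nabla F\in L^{2+\varepsilon}$ and $F$ is bounded. Thus

$$\phi^*_{|E|}(|\tau_hF|)\lesssim|\tau_hF|^2(1+\phi(|E|)).$$

Since $\phi(|E|)\in L^t_{\rm loc}$ for all $t<\infty$, (12) follows. ∎

**Part 2.** By (4), (11), (12) and part 1, $\int_{B_1}\phi^*_{|E|}(|\tau_hS|)\lesssim|h|^{2\sigma}$. For $\varrho=2\sigma/\bar b$, (5) gives

$$\phi^*(|h|^{-\varrho}|\tau_hS|)\lesssim|h|^{-2\sigma}\phi^*_{|E|}(|\tau_hS|)+\phi(|E|).$$

This proves the claim for $S$.

Next, $\nabla\tau_h\pi=\operatorname{div}\tau_h(S-F)$ and $\varrho\le\theta$. By (6) and Lemma 5(b), $\|\tau_h\pi-c_h\|_{L^{\phi^*}(B_1)}\lesssim|h|^\varrho$ for some constants $c_h$. Pairing with a fixed $\zeta\in C_c^\infty(B_1)$ of integral one gives $|c_h|\lesssim|h|^\varrho+|\int\pi\,\tau_{-h}\zeta|\lesssim|h|^\varrho$. ∎

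## 4. Linearization, and part 3 of Theorem 1

For $d\in\{0,1\}$ and a fixed $t_0\in(1,\infty)$, let $\beta_d(g;B)$ be the infimum of $\|g-\ell\|_{t_0,B}$ over polynomials $\ell$ of degree at most $d$.

**Lemma 8.** *Let $A\ne0$ be a linear map on symmetric matrices with $A\xi:\xi\ge c_0|A||\xi|^2$. Suppose that $S=S_0+A\mathcal Eu+R$ in $B\subset B_0$, with $S_0$ constant. Then for $0<\lambda\le1/2$,*

$$\beta_d(U;\lambda B)\le C\lambda^{d+1}\beta_d(U;B)+C\lambda^{-n/t_0}\big(\beta_d(F;B)+\|R\|_{t_0,B}\big),$$

*where $C=C(n,c_0,t_0)$ does not depend on $|A|$.*

*Proof.* Replacing $(A,u)$ by $(A/|A|,|A|u)$, assume $|A|=1$. For $\xi\ne0$ the symbol

$$(z,\varpi)\mapsto\big(A(z\otimes\xi)^{\rm sym}\xi-\varpi\xi,\ \xi\cdot z\big)$$

is injective, as one sees by multiplying the first component by $z$. Its determinant $\mathcal P(\xi)$ is therefore an elliptic polynomial, homogeneous of degree $2n$. Its cofactors are homogeneous of positive degree. All bounds below are uniform, because the admissible $A$ form a compact set.

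Let $\ell$ attain $\beta_d(F;B)$, and put $G=(F-\ell-R)1_B$. By Mikhlin's theorem there are $z,\varpi$ on $\mathbb R^n$ with

$$\operatorname{div}(A\mathcal Ez-\varpi I)=\operatorname{div}G,\qquad\operatorname{div}z=0,\qquad\|\nabla z\|_{L^{t_0}}+\|\varpi\|_{L^{t_0}}\lesssim\|G\|_{L^{t_0}}.$$

By (7), $(u-z,\pi-\varpi)$ solves the same linear system in $B$ with the constant right side $\operatorname{div}\ell$. Applying the cofactor matrix shows that $Y=(A\mathcal E(u-z),\pi-\varpi)$ satisfies $\mathcal P(\partial)Y=0$. So does $Y$ minus any affine function.

Interior estimates and Taylor's formula give $\beta_d(Y;\lambda B)\lesssim\lambda^{d+1}\beta_d(Y;B)$. The lemma follows because $U-Y=(S_0+A\mathcal Ez+R,\varpi)$. ∎

From now on assume (T). Then $\Phi'(t)/t$ is increasing, and

$$2\le i,\qquad p_1\le s\le p_2,\qquad\phi''(t)\simeq\Phi''(\mu+t),\qquad\phi_c^*\le\Phi^*.$$

The functions $\Phi^*$ and $\phi^*$ are equivalent near infinity, so they define the same local spaces.

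The function $\Gamma=(\Phi^*)^{-1}$ is concave, hence subadditive, and has type $[1/p_1',1/p_2']$. Since $\Phi^*$ has type $[p_2',p_1']$,

$$\|g\|_{p_2',B}\lesssim\Gamma\big(\langle\Phi^*(|g|)\rangle_B\big)\lesssim\|g\|_{p_1',B}.\tag{14}$$

By (A), each $A=D_Pa(x,Q)$ with $Q\neq0$ is admissible in Lemma 8, with a uniform $c_0$.

**Lemma 9.** *For all $P$ and all $Q\ne0$,*

$$\Phi^*\big(|a(x,P)-a(x,Q)-D_Pa(x,Q)(P-Q)|\big)\lesssim|V(P)-V(Q)|^2.$$

*Proof.* Let $c=\mu+|Q|$ and $\varepsilon=|P-Q|/c$. If $\varepsilon\le1/2$, then by (T) and convexity the left side is $\lesssim\varepsilon^2\Phi(c)\simeq|V(P)-V(Q)|^2$.

If $\varepsilon>1/2$, then $\mu+|P|+|Q|\simeq|P-Q|$ and $|D_Pa(x,Q)|\lesssim\Phi''(c)\lesssim\Phi''(|P-Q|)$. So the remainder is $\lesssim\Phi'(|P-Q|)$, while $|V(P)-V(Q)|^2\simeq\Phi(|P-Q|)$. ∎

**Part 3 of Theorem 1.** We have $\varrho\le\alpha$ and $\varrho p_1'\le2\sigma\le\theta s'\le\theta p_1'$, so $\varrho\le\theta$.

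Take $t_0=p_2'$ and $d=0$. For $x\in B_{1/2}$ and $r\le1/8$, apply Lemma 8 on $B=B_r(x)$ with

$$A=D_Pa(x,Q),\qquad R(y)=S(y)-a(x,Q)-A(E(y)-Q).$$

The part $a(y,E(y))-a(x,E(y))$ of $R$ is estimated by (10) with $\gamma=\varrho$, and the rest by Lemma 9. With (14) we obtain

$$\Phi^*\Big(r^{-\varrho}\inf_Q\|R\|_{t_0,B}\Big)\lesssim\big\langle(1+k(x)+k)^{2\sigma/\alpha}(1+\phi(|E|))\big\rangle_B+r^{-2\sigma}D_u(B).$$

By (13), part 1 and Fubini's theorem, the integral of the right side over $x\in B_{1/2}$ is bounded uniformly in $r$. Similarly, Lemma 5(b) and (14) give $\|\beta_0(F;B_r(\cdot))\|_{L^{\Phi^*}(B_{1/2})}\lesssim r^\varrho$.

Hence the bounded function $\Theta(r)=\|\beta_0(U;B_r(\cdot))\|_{L^{\Phi^*}(B_{1/2})}$ satisfies

$$\Theta(\lambda r)\le C\lambda\Theta(r)+C_\lambda r^\varrho.$$

Since $\varrho<1$, we can choose $\lambda$ with $C\lambda\le\lambda^\varrho/2$. Iteration gives $\Theta(r)\lesssim r^\varrho$. Finally, telescoping means at Lebesgue points gives

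$$|\tau_hU(x)|\lesssim\sum_{j\ge-1}\big[\beta_0(U;B_{2^{-j}|h|}(x))+\beta_0(U;B_{2^{-j}|h|}(x+h))\big].$$

So $\|\tau_hU\|_{L^{\Phi^*}(B_{1/4})}\lesssim|h|^\varrho$ for small $h$. ∎

## 5. Proof of Theorem 2

Now $a=a(P)$. Note that (2) implies $q\le2$. By (2) we can fix exponents

$$1<t<\kappa_0<\kappa<q,\qquad p_1'<t_1<2,\qquad\frac1t<\frac1{t_1}+\frac1n,\qquad t_0=\min\{t,p_2'\}.$$

### 5.1 Smooth forces

Estimates of the following kind are known (see [DK]). We include a proof under our hypotheses.

**Lemma 10.** *There is $\chi>1$ such that $\nabla V_u\in L^{2\chi}_{\rm loc}$ whenever $f$ is Lipschitz. If $f=0$ and $B$ has radius $r$, then $\|\nabla V_u\|^2_{2\chi,B}\lesssim r^{-2}D_u(2B)$.*

*Proof.* By the Sobolev–Poincaré inequality, Gehring's lemma and a covering, it suffices to prove

$$\langle|\nabla V_u|^2\rangle_B\lesssim r^{-2}D_u(2B)+\|\nabla f\|_\infty\langle|\nabla u|\rangle_{2B}.\tag{15}$$

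Scale to $B=B_1$. Put $Q=\langle E\rangle_{B_2}$, $w=u-\langle\nabla u\rangle_{B_2}x$ and $J=\int_{B_2}|V_u-V(Q)|^2$. Then $\operatorname{div}w=0$, and Korn's inequality gives $\int_{B_2}\phi_{|Q|}(|\nabla w|)\lesssim J$.

Since $E-Q$ has mean zero, $J\simeq\int_{B_2}(a(E)-a(Q')):(E-Q)$ for every $Q'$. Young's inequality with shift $|E|$ gives $J\lesssim D_u(B_2)$.

Let $1\le r_1<r_2\le3/2$, and let $\zeta$ be a standard cutoff between $B_{r_1}$ and $B_{r_2}$. Let $z$ be the Bogovskiĭ solution of $\operatorname{div}z=\nabla\zeta\cdot\tau_hw$ in $B_{r_2}$. Test the differenced equation with $\varphi=\zeta\tau_hw-z$. With $Z=\tau_hw\otimes\nabla\zeta-\nabla z$, this gives

$$\int_{B_{r_1}}|\tau_hV_u|^2\lesssim\int_{B_{r_2}}|\tau_hS||Z|+|h|\,\|\nabla f\|_\infty\|\varphi\|_{L^1}.$$

Here $\int\phi_{|Q|}(|Z|/|h|)\lesssim(r_2-r_1)^{-p_2}J$. The Bogovskiĭ kernel is $O(|x-y|^{1-n})$, so $\|\varphi\|_{L^1}\lesssim|h|(r_2-r_1)^{-1}\|\nabla u\|_{L^1(B_2)}$. Since $\bar b=2$, (4) and (5) give

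$$\phi^*_{|Q|}(|\tau_hS|/|h|)\lesssim|h|^{-2}|\tau_hV_u|^2+|V_u-V(Q)|^2.$$

Young's inequality with shift $|Q|$ now yields

$$\int_{B_{r_1}}|\tau_hV_u|^2\le\frac12\int_{B_{r_2}}|\tau_hV_u|^2+\frac{C|h|^2}{(r_2-r_1)^{p_2}}\big(J+\|\nabla f\|_\infty\|\nabla u\|_{L^1(B_2)}\big).$$

The iteration lemma gives (15). ∎

### 5.2 Summing the linearization errors

In Sections 5.2 and 5.3 we assume **a priori** that $B_5\Subset\Omega$ and $U\in W^{1,q}(B_5)$. Write

$$\mathcal N=\|\nabla U\|_{L^q(B_5)},\qquad\mathcal F=\|f\|_{L^q(B_5)}.$$

Construct $F$ on $B_0=B_5$ and multiply it by a cutoff equal to one on $B_5$, so that $\|F\|_{W^{1,q}(\mathbb R^n)}\lesssim\mathcal F$. For $x\in B_4$ and $j\ge0$, define

$$\delta_j(x)=2^j\,\Gamma\big(D_u(B_{2^{-j}}(x))\big).$$

**Lemma 11.** $\ \big\|(\sum_{j\ge0}\delta_j^\kappa)^{1/\kappa}\big\|_{L^q(B_4)}\lesssim\mathcal N.$

*Proof.* Given $P,Q$, put $c=\mu+|P|+|Q|$ and $\Sigma=|a(P)|+|a(Q)|\lesssim\Phi'(c)$. We have $1/\phi''(|P|+|Q|)\simeq\Phi^*(\Phi'(c))/\Phi'(c)^2$, and $\Phi^*(z)/z^2$ is decreasing. So (A) and (4) give

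$$|V(P)-V(Q)|^2\lesssim\frac{|a(P)-a(Q)|^2}{\phi''(|P|+|Q|)}\lesssim\frac{\Phi^*(\Sigma)}{\Sigma^2}|a(P)-a(Q)|^2.\tag{16}$$

Choose $\zeta\in C_c^\infty(1/2,2)$ with $\sum_{\ell\in\mathbb Z}\zeta(2^{-\ell}z)=1$ for $z>0$. Put $S_\ell=\zeta(2^{-\ell}|S|)S$. Then $S=\sum_\ell S_\ell$, at most two terms are nonzero at each point, and

$$|S_\ell|\lesssim2^\ell,\qquad|\nabla S_\ell|\lesssim|\nabla S|\,1_{\{2^{\ell-1}<|S|<2^{\ell+1}\}}.\tag{17}$$

If $S_\ell(y)\ne S_\ell(z)$, then $|S(y)|+|S(z)|\ge2^{\ell-1}$. Since $t_1<2$, (16) and (17) give

$$|V_u(y)-V_u(z)|^2\lesssim\sum_\ell\Phi^*(2^\ell)\big(2^{-\ell}|S_\ell(y)-S_\ell(z)|\big)^{t_1}.$$

Let $G_\ell=\big(M(|\nabla S_\ell|^t1_{B_5})\big)^{1/t}$. Average over $y,z\in B_{2^{-j}}(x)$ and use the Sobolev–Poincaré inequality:

$$D_u(B_{2^{-j}}(x))\lesssim\sum_\ell\Phi^*(2^\ell)\min\{1,2^{-\ell-j}G_\ell(x)\}^{t_1}.$$

Put $\vartheta=t_1/p_1'>1$. Apply the subadditive function $\Gamma$, use its type, and shift the index:

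$$\delta_j\lesssim\sum_\ell2^\ell\min\{1,2^{-\ell}G_{\ell-j}\}^\vartheta.$$

Let $\mathbf G=(\sum_\ell G_\ell^{\kappa_0})^{1/\kappa_0}$. For $e\in\{\kappa_0/\kappa,\vartheta\}$, the $\ell$-th term is at most $2^\ell(2^{-\ell}G_{\ell-j})^e$. Since $e\kappa\ge\kappa_0$, its $\ell^\kappa$ norm in $j$ is at most $2^\ell(2^{-\ell}\mathbf G)^e$.

Use $e=\kappa_0/\kappa<1$ when $2^\ell\le\mathbf G$, and $e=\vartheta>1$ otherwise. Minkowski's inequality and two geometric series give $(\sum_j\delta_j^\kappa)^{1/\kappa}\lesssim\mathbf G$.

Finally, $M$ is bounded on $L^{q/t}(\ell^{\kappa_0/t})$ by the Fefferman–Stein inequality [FS]. With (17), this gives

$$\|\mathbf G\|_{L^q}\lesssim\Big\|\big(\textstyle\sum_\ell|\nabla S_\ell|^{\kappa_0}\big)^{1/\kappa_0}\Big\|_{L^q(B_5)}\lesssim\mathcal N.\qquad∎$$

Lemma 11 did not use the equation. The equation makes the constant small at fine scales.

**Lemma 12.** *There is $\gamma>0$ such that, for every integer $N\ge1$,*

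$$\int_{B_2}\sum_{j\ge N+2}\delta_j^q\le C2^{-N\gamma q}\mathcal N^q+C_N\mathcal F^{q-\kappa}\mathcal N^\kappa .$$

*Proof.* Fix $x\in B_3$ and $j\ge2$. Put $r=2^{-j}$, $\lambda=2^{-N}$ and $B=B_r(x)$. Let $v$ be the comparison solution on $4B$.

Let $H=(M|\nabla F|^t)^{1/t}$, so that $\|H\|_{L^q}\lesssim\mathcal F$. Lemma 4, the bound $\phi_c^*\le\Phi^*$, (14) and the Sobolev–Poincaré inequality give, for every $y\in B$,

$$\Gamma\big(\langle|V_u-V_v|^2\rangle_{4B}\big)\lesssim\|F-\langle F\rangle_{4B}\|_{p_1',4B}\lesssim rH(y).$$

Set $W(y)=D_v(B_{\lambda r}(y))$. It follows that

$$\delta_{j+N}\le C(\lambda r)^{-1}\Gamma(W)+C_NH\quad\text{on }B.\tag{18}$$

By Poincaré's inequality, $W(y)\lesssim(\lambda r)^2\langle|\nabla V_v|^2\rangle_{B_{\lambda r}(y)}$. Let $e\in\{p_1',p_2'\}$. Use Hölder's inequality if $q/e\le\chi$, and Young's convolution inequality otherwise. With Lemma 10, and $D_v(4B)\lesssim D_u(4B)$ from Lemma 4, we get

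$$\|W\|_{q/e,B}\lesssim\lambda^{2-n(1/\chi-e/q)_+}D_u(4B).$$

The upper bound in (2) implies $n(1-e/q)\le2-e$. Since $\chi>1$ and $e<2$, the exponent of $\lambda$ is strictly larger than $e$. So it is at least $(1+\gamma)e$ for both values of $e$, for some $\gamma>0$.

If $D_u(4B)=0$, then $W=0$. Otherwise the type of $\Gamma$ gives $\Gamma(W)\le\Gamma(D_u(4B))\sum_e(W/D_u(4B))^{1/e}$. In either case

$$\|(\lambda r)^{-1}\Gamma(W)\|_{q,B}\lesssim\lambda^\gamma\delta_{j-2}(x).$$

In (18) we may replace $C_NH$ by $\min\{C_NH,\delta_{j+N}\}$. Therefore

$$\langle\delta_{j+N}^q\rangle_B\le C\lambda^{\gamma q}\delta_{j-2}(x)^q+C_N\langle H^{q-\kappa}\delta_{j+N}^\kappa\rangle_B.$$

Integrate over $x\in B_3$ and sum over $j\ge2$:

$$\int_{B_2}\sum_{j\ge N+2}\delta_j^q\le C\lambda^{\gamma q}\int_{B_3}\sum_{j\ge0}\delta_j^q+C_N\int_{B_4}H^{q-\kappa}\sum_{j\ge0}\delta_j^\kappa.$$

Conclude by Lemma 11, the embedding $\ell^\kappa\subset\ell^q$ and Hölder's inequality. ∎

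### 5.3 The a priori estimate

Put $e_j(g)(x)=2^j\beta_1(g;B_{2^{-j}}(x))$. Dorronsoro's theorem [Do] states that for $1<q\le2$, $1\le t_0\le q$ and $g\in W^{1,q}(\mathbb R^n)$,

$$\|\nabla g\|_{L^q}\simeq\Big\|\Big(\sum_{j\in\mathbb Z}e_j(g)^2\Big)^{1/2}\Big\|_{L^q}.\tag{19}$$

Apply Lemma 8 with $d=1$, $A=Da(Q)$ and $R=S-a(Q)-A(E-Q)$. By Lemma 9 and (14), $\inf_Q\|R\|_{t_0,B}\lesssim\Gamma(D_u(B))$. Fix $\lambda=2^{-N_0}$ with $C\lambda\le1/2$. Then

$$e_{j+N_0}(U)\le\tfrac12e_j(U)+C\big(e_j(F)+\delta_j\big)\quad\text{on }B_2,\quad j\ge0.$$

Let $J=N+2$. Take $\ell^2$ norms over $J\le j\le J'$, absorb, and let $J'\to\infty$. Since $q\le2$,

$$\Big(\sum_{j\ge J}e_j(U)^2\Big)^{1/2}\lesssim\sum_{J\le j<J+N_0}e_j(U)+\Big(\sum_je_j(F)^2\Big)^{1/2}+\Big(\sum_{j\ge J}\delta_j^q\Big)^{1/q},\tag{20}$$

with a constant independent of $N$.

Let $\bar U=U-U_0$. In $L^q(B_2)$, the first term on the right is at most $C_N\|\bar U\|_{L^q(B_5)}$. The second is at most $C\mathcal F$ by (19). The third is controlled by Lemma 12.

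To localize, take $\zeta\in C_c^\infty(B_{3/2};[0,1])$ with $\zeta=1$ on $B_1$. For $j\ge J$, $e_j(\zeta\bar U)$ vanishes outside $B_2$. For $x\in B_2$ and $B=B_{2^{-j}}(x)$, write

$$\zeta\bar U=\zeta(x)\bar U+(\zeta-\zeta(x))(\bar U-\langle\bar U\rangle_B)+(\zeta-\zeta(x))\langle\bar U\rangle_B.$$

Poincaré's inequality and Taylor's formula give

$$e_j(\zeta\bar U)(x)\le e_j(U)(x)+C2^{-j}\big(\|\nabla U\|_{q,B}+\|\bar U\|_{q,B}\big).$$

For $j<J$ we use $\|e_j(\zeta\bar U)\|_{L^q}\le2^j\|\zeta\bar U\|_{L^q}$. Now (19), (20) and Lemma 12 give

$$\|\nabla U\|_{L^q(B_1)}\le C(2^{-N\gamma}+2^{-N})\mathcal N+C_N\big(\mathcal F^{1-\kappa/q}\mathcal N^{\kappa/q}+\mathcal F+\|\bar U\|_{L^q(B_5)}\big).$$

Choose $N$ large. Then use Young's inequality and $\|\bar U\|_{L^q(B_5)}\le\varepsilon'\mathcal N+C_{\varepsilon'}\|\bar U\|_{L^1(B_5)}$. After rescaling, for every $\varepsilon>0$,

$$\|\nabla U\|_{L^q(B_\rho)}\le\varepsilon\|\nabla U\|_{L^q(B_{5\rho})}+C_\varepsilon\big(\|f\|_{L^q(B_{5\rho})}+\rho^{-1-n/q'}\|\bar U\|_{L^1(B_{5\rho})}\big).\tag{21}$$

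For $r\le r_1<r_2\le2r$, cover $B_{r_1}$ by balls of radius $\rho=(r_2-r_1)/5$, centred in $B_{r_1}$, whose fivefold enlargements have bounded overlap. Sum the $q$-th powers of (21), take $\varepsilon$ small and apply the iteration lemma. This proves (3) for every solution with $U\in W^{1,q}_{\rm loc}$.

### 5.4 Removing the a priori assumption

First let $f$ be Lipschitz. By Lemma 10, $V_u\in W^{1,2\chi}_{\rm loc}$. So $V_u\in L^{2n/(n-2)}_{\rm loc}$ if $n\ge3$, and $V_u\in L^\infty_{\rm loc}$ if $n=2$. Since $\phi''\lesssim1+\phi^{1-2/p_2}$, (A) and (4) give

$$|\tau_hS|\lesssim(1+|V_u|+|V_u(\cdot+h)|)^{1-2/p_2}|\tau_hV_u|.$$

Moreover,

$$\frac12+\Big(1-\frac2{p_2}\Big)\frac{n-2}{2n}=\frac{n-2+p_2'}{np_2'}\le\frac1q.$$

Hölder's inequality gives $S\in W^{1,q}_{\rm loc}$, and then $\nabla\pi=f+\operatorname{div}S\in L^q_{\rm loc}$. Hence (3) holds for Lipschitz forces.

In general, take $B_{2r}\Subset B_0\Subset\Omega$ and $f_l\in C_c^\infty(B_0)$ with $f_l\to f$ in $L^q(B_0)$. The potentials $F_l$ converge to $F$ in $W^{1,q}(B_0)\subset L^{p_1'}(B_0)$.

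Let $(u_l,\pi_l)$ solve (1) in $B_0$ with force $f_l$, with $u_l\in u+W_0^{1,\phi}(B_0)$ and $\langle\pi_l\rangle_{B_0}=\langle\pi\rangle_{B_0}$. Testing with $u_l-u$, as in Lemma 4, gives

$$\int_{B_0}|V_{u_l}-V_u|^2\lesssim\int_{B_0}\Phi^*(|F_l-F|)\to0.$$

By (4) and (5), $a(\mathcal Eu_l)\to S$ in $L^{\phi^*}(B_0)$. By (6), $\pi_l\to\pi$ in the same space. Estimate (3) passes to the limit by weak lower semicontinuity. ∎

### 5.5 Proof of Corollary 3

Let $p=p_1=p_2$ and $\bar q=\min\{q,p'\}$. Locally, $\eta a$ satisfies (A) with $\alpha=1$, and (T). Condition (H) holds with $\theta=1-n(1/\bar q-1/p')$.

Part 3 of Theorem 1 and the Nikol'skiĭ embedding give $T:=S-\pi I\in L^e_{\rm loc}$ whenever $1/e>1/\bar q-1/n$. Since $m>n$, it follows that $T\nabla\eta\in L^{\bar q}_{\rm loc}$.

The pair $(u,\pi/\eta)$ solves the system for $a(P)$ with force $f/\eta+\eta^{-2}T\nabla\eta$. Theorem 2 gives $U/\eta\in W^{1,\bar q}_{\rm loc}$.

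If $q>\bar q$, repeat the argument using Sobolev embedding. Each step lowers the reciprocal exponent by $1/n-1/m$, until it reaches $1/q$. Finally, multiplication by $\eta$ preserves $W^{1,q}_{\rm loc}$. ∎

## 6. Optimality

Let $\phi=t^p/p$ and $q\ge1$, with $\theta=1-n(1/q-1/p')\in(0,1]$.

**The bounds $\sigma\le\theta p'/2$ and $\varrho\le\theta$ are necessary.** Take $a=|P|^{p-2}P$ and an invertible, symmetric, trace-free matrix $A$. Put

$$u=|x|^\gamma Ax-c\,|x|^{\gamma-2}(Ax\cdot x)x,\qquad c=\frac{\gamma}{n+\gamma},\qquad\pi=|x|^{\gamma(p-1)}.$$

Then $\operatorname{div}u=0$. On the unit sphere, $Ex\cdot x=(1+\gamma)(1-c)\,Ax\cdot x$. Where $Ax\cdot x=0$, we have $Ex=(1+\gamma/2-c)Ax$. So for all but finitely many $\gamma$, $E$ does not vanish away from the origin, and $S$ and $V_u$ are smooth there.

The force $f=\nabla\pi-\operatorname{div}S$ is homogeneous of degree $\gamma(p-1)-1$. If $n+\gamma p>\theta p'$, then $f\in L^q_{\rm loc}$ and $(u,\pi)$ is a solution. For $\gamma\ne0$, homogeneity gives

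$$\int_{B_1}|\tau_hV_u|^2\gtrsim|h|^{n+\gamma p},\qquad\int_{B_1}|\tau_h\pi|^{p'}\gtrsim|h|^{n+\gamma p}.$$

Let $n+\gamma p\downarrow\theta p'$.

**The bounds $\sigma,\varrho\le\alpha$ are necessary.** For $\alpha=1$ this is clear. For $\alpha<1$, let $\eta\in C^{0,\alpha}(\mathbb R)$ be a positive Weierstrass function with no Besov smoothness above $\alpha$. Take $a=\eta(x_1)|P|^{p-2}P$ and $f=0$.

- One solution is $u=w(x_1)e_2$ with $w'=\eta^{-1/(p-1)}$ and $\pi=0$. It has $|V_u|=c\,\eta^{-p'/2}$.
- Another is $u=x_1e_1-x_2e_2$ with $\pi=2^{(p-2)/2}\eta(x_1)$.

So $\sigma$ is optimal for all $p$. The pressure exponent is optimal when $p\ge2$ (under (T) if $p>2$) and when $\theta\le2\alpha/p'$. We do not know whether it is optimal in the remaining case.

**The planar exception is necessary.** Let $n=2$ and $p<2$, so that $\theta p'=2$ means $q=2$. Near the origin put $\mathcal L=\log(1/|x|)$, $u=\nabla^\perp(x_1x_2\mathcal L^{1/p})$ and $\pi=0$, with $a=|P|^{p-2}P$.

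Then $|E|\simeq\mathcal L^{1/p}$ and $|\nabla E|\simeq\mathcal L^{1/p-1}/|x|$. Hence $|f|\lesssim\mathcal L^{-1/p}/|x|\in L^2$, whereas $|\nabla V_u|\simeq\mathcal L^{-1/2}/|x|\notin L^2$.
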